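\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref,geometry}
\usepackage[parfill]{parskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\cR}{\mathcal R}
\newcommand{\psl}{\mathrm{PSL}_2\R}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{cora}[thma]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\title[Normal subgroups and products of DT components]{Invariant measures and orbit closures for normal subgroups on products of Deroin--Tholozan components}
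\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a non-trivial normal subgroup, or more generally a confined subgroup, of the pure mapping class group of a punctured sphere. We determine the ergodic measures and the orbit closures of $H$ on every finite product of Deroin--Tholozan components: they are built from finite orbits, diagonals and Goldman measures. For one component and the whole group, the classification of measures is due to Bouilly--Maret. Since $H$ may contain no Dehn twist, our approach uses the equidistribution of conjugates of a fixed mapping class by large twists.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivations and results}
Let $S$ be a sphere with $n\geq 4$ punctures and let $\Gamma=\PMod(S)$ be its pure mapping class group. Some relative character varieties of representations $\pi_1S\to\psl$ have a compact component diffeomorphic to $\mathbb{CP}^{n-3}$, found by Benedetto--Goldman for $n=4$~\cite{BG} and by Deroin--Tholozan in general~\cite{DT}. The group $\Gamma$ acts on these \emph{DT components} and preserves their normalized symplectic volume, the \emph{Goldman measure}.

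Much is known about the action of the whole group on one component. Maret proved that it is ergodic~\cite{Ma1}, and Bouilly--Faraco--Maret that its infinite orbits are dense~\cite{BFM}. Bronstein--Maret listed the finite orbits and showed that there are none when $n\geq 7$~\cite{BrM}. Recently, Bouilly--Maret showed that an ergodic invariant probability measure is either the Goldman measure or the counting measure on a finite orbit~\cite[Theorem~A]{BM}. The case $n=4$ is due to Cantat--Dupont--Martin-Baillon~\cite{CDM}.

We extend the theorem of Bouilly--Maret in two directions at once. The first is to make the group much smaller. A subgroup $H\subset\Gamma$ is \emph{confined}~\cite{HZ} if some finite subset of $\Gamma\setminus\{1\}$ meets every conjugate of $H$. Every non-trivial normal subgroup of $\Gamma$, or of a finite index subgroup of $\Gamma$, is confined. An example for $n\geq 5$ is the Brunnian subgroup, whose non-trivial elements are all pseudo-Anosov~\cite{Wh}.

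\begin{thma}\label{thmA}
Let $H\subset\Gamma$ be a confined subgroup. An $H$-ergodic invariant probability measure on a DT component is either the Goldman measure or the counting measure on a finite $H$-orbit. Moreover, every point with infinite $\Gamma$-orbit has a dense $H$-orbit.
\end{thma}

The second direction is to let $H$ act diagonally on several components. We normalize the peripheral angles so that their sum is less than $2\pi$, which loses nothing (Section~\ref{sec:DT}). A \emph{symmetry} is the identity map of a DT component or, when $n=4$, a map between DT components induced by a hyperelliptic involution of $S$ (Section~\ref{sec:symmetries}). A \emph{diagonal} in a product of DT components is a set
\[
D=\{(\psi_1(y),\ldots,\psi_l(y)) : y\in Y\},
\]
where $l\geq 1$ and the $\psi_i$ are symmetries defined on one DT component $Y$. It carries the image of the Goldman measure of $Y$. A subset of a product of DT components is \emph{standard} if, after reordering and grouping the factors, it has the form
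\[
O\times D_1\times\cdots\times D_r,
\]
where the $D_s$ are diagonals and $O$ is an $H$-orbit contained in a finite $\Gamma$-orbit. We allow $r=0$, and we allow $O$ to be absent. The associated \emph{standard measure} is the product of the normalized counting measure on $O$ and the Goldman measures on the $D_s$.

\begin{thma}\label{thmB}
Let $H\subset\Gamma$ be a confined subgroup and let $X=X_1\times\cdots\times X_k$ be a product of DT components of $S$, with arbitrary peripheral angles.
\begin{enumerate}
\item The $H$-ergodic invariant probability measures on $X$ are exactly the standard measures.
\item The closure of every $H$-orbit in $X$ is a standard set.
\end{enumerate}
\end{thma}

Theorem~\ref{thmA} is the case $k=1$, and the main results of~\cite{BM, BFM} are the case $k=1$, $H=\Gamma$. For $k\geq 2$, we know of no earlier result of this kind on DT components, even when $H=\Gamma$. When $n\geq 5$, Theorem~\ref{thmB} says in particular that the action of $H$ on a DT component has minimal self-joinings of all orders. Here are two other consequences.

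\begin{cora}\label{corC}
Let $H\subset\Gamma$ be a confined subgroup.
\begin{enumerate}
\item If $n\geq 5$ and $X_1,\ldots,X_k$ are pairwise distinct, then the only $H$-invariant probability measure on their product with Goldman marginals is the product measure.
\item If $n\geq 7$, then for every $k$ the action of $H$ on $k$-tuples of distinct points of a DT component is minimal and has a unique invariant probability measure.
\end{enumerate}
\end{cora}

Normal subgroups have been studied on character varieties of closed surfaces with compact target. Ergodicity was proved for the Johnson kernel by Funar--March\'e~\cite{FuM} and for the Torelli group by Bouilly~\cite{Bo}. The closest work to ours is that of March\'e--Wolff~\cite{MW}, who showed that almost every orbit of an infinite normal subgroup is dense in the $\mathrm{SU}(2)$ character variety. These results concern almost every orbit, whereas Theorem~\ref{thmB} describes all of them. Brown--Eskin--Filip--Rodriguez Hertz have announced measure and orbit closure rigidity for compact targets and subgroups of algebro-geometric origin~\cite{BEFR}.

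Theorem~\ref{thmA} becomes false if $H$ is only assumed to contain two independent pseudo-Anosov elements (Remark~\ref{rem:sharp}). We do not know whether the Zariski dense orbits of such a group are always dense. Stationary measures are not considered in this paper.

\subsection{Strategy of the proof}
A simple closed curve $c$ defines an action of a $k$-dimensional torus on $X$, and the Dehn twist $\tau_c$ translates each torus orbit. Following Goldman~\cite{Go} and Goldman--Xia~\cite{GX}, one usually passes from invariance under $\tau_c$ to invariance under the torus. An $H$-invariant measure or closed set is not known to be invariant under any twist. Instead, we move it by large powers of $\tau_c$ and take a limit. The limit is spread along the torus orbits, and its stabilizer is still confined. After finitely many curves, we reach an absolutely continuous measure or a set with non-empty interior.

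Two results make this scheme work.
\begin{enumerate}
\item Each step can be undone: if the limit is the product of the Goldman measures, or all of $X$, then so was the original object (Proposition~\ref{prop:untwist}). The reason is that for every $j$, the group $H$ contains an element $\tau_c^{-j}g\tau_c^j$ with $g$ in a fixed finite set. We show that such sequences equidistribute, using an estimate for oscillating sums of the type studied in~\cite{BK, BBK}.
\item The steps make progress as long as the object is not trapped in a proper algebraic subset. We show that only finite orbits and diagonals can trap it (Proposition~\ref{prop:zariski}).
\end{enumerate}
Combining an element of a normal subgroup with large twists is an idea that already appears in~\cite{MW}. We do not use the main results of~\cite{Ma1, BFM, BM}, which are therefore proved again here (see also Remark~\ref{rem:BM}).

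\subsection{Organization of the paper}
Section~\ref{sec:prelim} gathers the background on DT components and confined subgroups. Propositions~\ref{prop:untwist} and~\ref{prop:zariski} are proved in Sections~\ref{sec:untwist} and~\ref{sec:zariski}, and Theorem~\ref{thmB} in Section~\ref{sec:proof}. The oscillating sums are estimated in Appendix~\ref{apx}.

\section{Preliminaries}\label{sec:prelim}
\subsection{DT representations}\label{sec:DT}
\subsubsection{Definition}
Orient $S$ and write $\pi_1S=\langle p_1,\ldots,p_n : p_1\cdots p_n=1\rangle$, where $p_i$ is a counterclockwise loop around the $i$-th puncture. Let $\alpha\in(0,2\pi)^n$ satisfy
\[
\lambda=2\pi-(\alpha_1+\cdots+\alpha_n)>0.
\]
Consider the conjugacy classes of representations $\pi_1S\to\psl$ that send each $p_i$ to a counterclockwise rotation of angle $\alpha_i$ of the upper half-plane $\mathbb H$. This space has a unique compact connected component, the \emph{DT component} $X_\alpha$. It is a real-analytic symplectic manifold of dimension $2d$, where $d=n-3$. Its representations are Zariski dense and send every essential simple closed curve to an elliptic element. We refer to~\cite{DT} and~\cite[Section~2]{BFM} for these facts. There are also DT components with $\sum\alpha_i>2\pi(n-1)$. Reversing the orientation of $\mathbb H$ identifies them $\Gamma$-equivariantly with the ones above, so we ignore them.

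\subsubsection{Twist flows}
A \emph{curve} is an isotopy class of oriented, essential, non-peripheral simple closed curves. Two curves \emph{cross} if their geometric intersection number is positive. We write $I(c)$ for the set of punctures to the left of $c$, and $\alpha_{I}=\sum_{i\in I}\alpha_i$.

The rotation angle of $\rho(c)$ is an analytic function $\theta_c\colon X_\alpha\to(0,2\pi)$, and $\theta_{gc}(gx)=\theta_c(x)$ for $g\in\Gamma$. The \emph{twist flow} $\Phi_c^t$ conjugates the restriction of $\rho$ to the left side of $c$ by the rotation of angle $t$ about the fixed point of $\rho(c)$. Up to a universal constant, its generator $\xi_c$ is the Hamiltonian vector field of $\theta_c$. With the appropriate handedness, the Dehn twist along $c$ acts by
\begin{equation}\label{eq:twist}
\tau_c^j(x)=\Phi_c^{j\theta_c(x)}(x),\qquad j\in\Z.
\end{equation}

\subsubsection{Toric structure}
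A \emph{chained pants decomposition} is a family of disjoint curves $b_1,\ldots,b_d$ with $I(b_1)\subset\cdots\subset I(b_d)$ and $|I(b_i)|=i+1$. Every curve belongs to one. A point $[\rho]$ is \emph{regular} for the decomposition if the restriction of $\rho$ to each pair of pants has no global fixed point in $\mathbb H$.

\begin{fact}[{\cite{DT}, \cite[Theorem~B]{Ma2}}]\label{fact:toric}
A chained pants decomposition gives an identification $X_\alpha\cong\mathbb{CP}^d$ under which the symplectic form is a multiple of the Fubini--Study form, the flow $\Phi^t_{b_i}$ multiplies $z_0,\ldots,z_{i-1}$ by $e^{\ii t}$, and
\[
\theta_{b_i}=\alpha_{I(b_i)}+\lambda\,\frac{|z_0|^2+\cdots+|z_{i-1}|^2}{|z_0|^2+\cdots+|z_d|^2}.
\]
The regular points are those with $z_0\cdots z_d\neq 0$.
\end{fact}

In particular, every $\Phi_c$ has minimal period $2\pi$, and the critical points of $\theta_c$ are its global minima and maxima. At a regular point, the vectors $\xi_{b_i}$ span a Lagrangian subspace.

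\begin{fact}[{\cite[Proposition~2]{FeM}}]\label{fact:regular}
Every point of $X_\alpha$ is regular for some chained pants decomposition.
\end{fact}

\subsubsection{Trace functions}
For $B\in\mathbb H$, let $t\mapsto R_B(t)$ be the one-parameter subgroup of $\mathrm{SL}_2\R$ that lifts the rotations of angle $t$ about $B$. We lift each $\rho$ to $\mathrm{SL}_2\R$ by sending $p_i$ to a matrix $R_B(\alpha_i)$ for $i<n$. Set $u_c=\cos(\theta_c/2)$. The trace of a curve $c$ is $\pm 2u_c$, with a sign that is constant on $X_\alpha$ by connectedness.

\begin{fact}\label{fact:traces}
The algebra generated by all the $u_c$ is generated by finitely many of them, and these embed $X_\alpha$ in a Euclidean space. In particular, the $\theta_c$ separate points, the $\xi_c$ span every tangent space, and the twist flows generate a group that acts transitively on $X_\alpha$.
\end{fact}

Indeed, the coordinate ring of the $\mathrm{SL}_2\mathbb C$ character variety is generated by the traces of finitely many simple loops~\cite[Theorem~2.1]{GX}, and irreducible representations are smooth points of this variety. Two DT representations with the same character are conjugate in $\mathrm{PGL}_2\R$. The conjugation preserves orientation because it preserves $\alpha$.

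The proof of the next lemma adapts the study of extremal Fourier coefficients by Charles--March\'e~\cite{CM}.

\begin{lem}\label{lem:cross}
If $c$ and $c'$ cross, then $\theta_{c'}$ is non-constant on the $\Phi_c$-orbit of almost every point of $X_\alpha$.
\end{lem}
\begin{proof}
By analyticity, it is enough to find one such orbit. Complete $c$ to a chained pants decomposition $b_1,\ldots,b_d$, and let $[\rho]$ be regular. Realize all curves as geodesics of a hyperbolic metric on $S$. A lift of $c'$ to the universal cover crosses a sequence $(\tilde b_s)_{s\in\Z}$ of lifts of pants curves, and the corresponding element $c'\in\pi_1S$ shifts this sequence by some $r\geq 1$. Say that $\tilde b_s$ covers $b_{i(s)}$, and let $B_s\in\mathbb H$ be the point fixed by the image of its stabilizer under $\rho$.

Between consecutive crossings, $c'$ follows an essential simple arc in a pair of pants. This arc either joins two boundary components, or joins one to itself and separates the other two. So the stabilizers of $\tilde b_s$ and $\tilde b_{s+1}$ are generated, in some order, by $a$ and $a'$ or by $a$ and $a'aa'^{-1}$, where $a,a'$ generate the fundamental group of the pair of pants. In both cases, regularity gives $B_s\neq B_{s+1}$.

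By the definition of the twist flows, there are signs $\varepsilon_s$ and a lift $E$ of $\rho(c')$ such that
\[
2u_{c'}\big(\Phi_{b_1}^{t_1}\cdots\Phi_{b_d}^{t_d}[\rho]\big)=\tr\big(R_{B_1}(\varepsilon_1t_{i(1)})\cdots R_{B_r}(\varepsilon_rt_{i(r)})\,E\big).
\]
Write $R_{B_s}(\varepsilon_st)=e^{\ii t/2}\Pi_s+e^{-\ii t/2}(1-\Pi_s)$. Here $\Pi_s=v_s\otimes\ell_s$ is a projection of rank one whose image and kernel are, in some order, the points $B_s$ and $\overline{B_s}$ of $\mathbb{CP}^1$. The coefficient of $\exp\big(\frac{\ii}{2}\sum_st_{i(s)}\big)$ in the trace is
\[
\tr(\Pi_1\cdots\Pi_rE)=\ell_1(v_2)\cdots\ell_{r-1}(v_r)\,\ell_r(Ev_1).
\]
It is non-zero because $B_s\neq B_{s+1}$ and $EB_1=B_{r+1}$. As $c$ is one of the $b_{i(s)}$, the trace depends on the twist parameter of $c$.
\end{proof}

\subsubsection{Symmetries}\label{sec:symmetries}
When $n=4$, the full mapping class group contains three hyperelliptic involutions, which form a group together with the identity~\cite[Section~2.2.5]{FM}. They commute with $\Gamma$, fix every unoriented curve, and act on the punctures as the three double transpositions. Such an involution $\iota$ induces a $\Gamma$-equivariant symplectomorphism $X_\alpha\to X_{\alpha\circ\iota}$. We have $\theta_c\circ\iota=\theta_c$ if $\iota$ preserves $I(c)$, and $\theta_c\circ\iota=2\pi-\theta_c$ otherwise.

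\subsection{Products}\label{sec:products}
From now on, $X=X_1\times\cdots\times X_k$ is a product of DT components, $\nu$ is the product of their Goldman measures, and $\T=(\R/2\pi\Z)^k$. For $x\in X$ and $t\in\T$, we write
\[
\theta_c(x)=(\theta_c(x_i))_{i}\in\R^k,\qquad \Phi_c^t(x)=(\Phi_c^{t_i}(x_i))_{i}.
\]
Equation~\eqref{eq:twist} remains valid. For a set $K$ and a measure $\mu$, put
\[
\T_cK=\bigcup_{t\in\T}\Phi_c^t(K),\qquad A_c\mu=\int_\T(\Phi_c^t)_*\mu\,dt,
\]
where $dt$ is the Haar probability measure. Given $c$, a continuous function $f$ has \emph{weight} $m\in\Z^k$ if $f\circ\Phi_c^t=e^{\ii m\cdot t}f$. Such functions span a dense subspace of $C(X)$.

\begin{defn}
A point $x\in X$ is \emph{generic} if each $x_i$ has infinite $\Gamma$-orbit and no symmetry maps $x_i$ to $x_l$ for $i\neq l$.
\end{defn}

Let $\cR$ be the complex algebra generated by the functions $u_c(x_i)$. It is finitely generated and $\Gamma$-invariant. Its zero sets define the \emph{Zariski topology} of $X$, which is Noetherian. The space $X$ is irreducible, since it is connected and $\cR$ consists of analytic functions. Topological terms refer to the usual topology unless the word Zariski appears.

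\begin{fact}\label{fact:algebraic}
Let $c$ be a curve and let $Z\subset X$ be Zariski closed.
\begin{enumerate}
\item For $f\in\cR$, the functions $t\mapsto f(\Phi_c^tx)$ are trigonometric polynomials whose degree is bounded independently of $x$.
\item If $Z$ is irreducible, then its proper Zariski closed subsets have smaller dimension. Moreover, $Z$ contains a connected analytic submanifold of $X$ that is open and Zariski dense in $Z$.
\item If $\T_cZ$ is Zariski dense, then it has non-empty interior.
\item For $m\in\Z^k\setminus\{0\}$ and $s\in\R/2\pi\Z$, the set $\{m\cdot\theta_c\equiv s\}$ is not Zariski dense.
\end{enumerate}
\end{fact}

The first item holds because conjugation by $R_B(t)$ is a trigonometric polynomial of degree one in $t$. For the others, embed $X$ in a Euclidean space by Fact~\ref{fact:traces}. By the Tarski--Seidenberg theorem, $X$ and all the sets involved are semi-algebraic. It remains to recall that a semi-algebraic set has the same dimension as its real Zariski closure, and that it has a finite stratification by connected analytic submanifolds~\cite[Sections~2.8 and~9.1]{BCR}.

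\subsection{Confined subgroups}
A finite set $P\subset\Gamma\setminus\{1\}$ that meets every conjugate of $H$ is a \emph{confining set} for $H$. A point, a subset or a measure is called \emph{confined} if its stabilizer in $\Gamma$ is confined. This means that, for some such $P$, each of its $\Gamma$-translates is preserved by an element of $P$. We use below that $\Gamma$ is torsion-free.

\begin{lem}\label{lem:confined}
Let $H\subset\Gamma$ be confined.
\begin{enumerate}
\item Finite index subgroups of $H$ are confined.
\item For every curve $c$, there is a confining set $P$ for $H$ such that $gc$ crosses $c$ for all $g\in P$.
\item A weak limit of $\Gamma$-translates of a confined probability measure is confined. So is a Hausdorff limit of $\Gamma$-translates of a confined closed set.
\end{enumerate}
\end{lem}
\begin{proof}
Let $P$ be a confining set for $H$. Then $\{g^{l!}:g\in P\}$ is a confining set for any subgroup of index $l$, which proves (1). For (3), observe that being preserved by some element of a given finite set is a closed condition.

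For (2), recall that the attracting lamination $\mathcal L$ of a pseudo-Anosov element is filling and uniquely ergodic, and that its projective class has a virtually cyclic stabilizer (see~\cite{MP}). A non-trivial element of $\Gamma$ that fixes this class is therefore pseudo-Anosov, and it fixes only two projective classes. Hence we can choose a pseudo-Anosov $h\in\Gamma$ whose attracting class $[\mathcal L]$ is moved by every $g\in P$. Then $i(\mathcal L,g\mathcal L)>0$. Since $h^lc$ converges projectively to $\mathcal L$, the curves $h^lc$ and $gh^lc$ cross for all $g\in P$ when $l$ is large. The confining set $h^{-l}Ph^l$ has the required property.
\end{proof}

\section{Undoing a twist}\label{sec:untwist}
\subsection{Overview}
In this section we show that a confined measure or closed set is large as soon as its saturation by one torus action is large.

\begin{prop}\label{prop:untwist}
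Let $H\subset\Gamma$ be confined and let $c$ be a curve.
\begin{enumerate}
\item The measure $\nu$ is $H$-ergodic.
\item If $\mu$ is an $H$-invariant probability measure and $A_c\mu\ll\nu$, then $\mu=\nu$.
\item If $K$ is a closed $H$-invariant set and $\nu(\T_cK)>0$, then $K=X$.
\end{enumerate}
\end{prop}

Choose $P$ as in Lemma~\ref{lem:confined}(2), and write $g_j=\tau_c^{-j}g\tau_c^j$ for $g\in P$. By definition of a confining set,
\begin{equation}\label{eq:colouring}
\text{for every $j\in\Z$ there is $g\in P$ with $g_j\in H$.}
\end{equation}
Note also that $\theta_c\circ g=\theta_{g^{-1}c}$ and that $g^{-1}c$ crosses $c$.

\subsection{Ergodicity}
We also write $A_c$ for the orthogonal projection of $L^2(\nu)$ onto the $\Phi_c$-invariant functions.

\begin{claim}\label{claim:weak}
For $g\in P$ and $f,f'\in L^2(\nu)$, we have $\langle f\circ g_j,f'\rangle\to\langle (A_cf)\circ g,A_cf'\rangle$ as $j\to\infty$.
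\end{claim}
\begin{proof}
We may assume that $f$ and $f'$ have weights $m$ and $m'$. By~\eqref{eq:twist} and the change of variable $y=\tau_c^jx$,
\[
\langle f\circ g_j,f'\rangle=\int f(gy)\,\overline{f'(y)}\,e^{-\ii j\varphi(y)}\,d\nu(y),\qquad \varphi=m\cdot\theta_{g^{-1}c}-m'\cdot\theta_c.
\]
This settles the case $m=m'=0$. In the other cases $\varphi$ is non-constant, by Lemma~\ref{lem:cross} if $m\neq 0$ and by Fact~\ref{fact:toric} if $m=0$. Since $\varphi$ is analytic, $\varphi_*\nu$ is absolutely continuous. The integral tends to zero by the Riemann--Lebesgue lemma.
\end{proof}

Let $f\in L^2(\nu)$ be $H$-invariant. By~\eqref{eq:colouring}, some $g\in P$ satisfies $f\circ g_j=f$ for infinitely many $j>0$. Claim~\ref{claim:weak} gives $\|f\|^2\leq\|A_cf\|^2$, so $f=A_cf$. This applies to every curve $c$. By Fact~\ref{fact:traces}, all distributional derivatives of $f$ vanish, so $f$ is constant. This proves Proposition~\ref{prop:untwist}(1).

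\subsection{Equidistribution}
To treat singular measures, we need a version of Claim~\ref{claim:weak} that holds at every point of almost every torus orbit. Call $\omega\in\R^k$ \emph{Diophantine} if $2\pi,\omega_1,\ldots,\omega_k$ are linearly independent over $\Q$ and
\[
\inf_{q\geq 1}\,q^2\operatorname{dist}(q\omega_i,2\pi\Z)>0\qquad\text{for each $i$}.
\]
Almost every $\omega$ is Diophantine. The following estimate is proved in Appendix~\ref{apx}.

\begin{lem}\label{lem:sums}
Let $\omega$ be Diophantine, and let $\phi(t)=\sum_i\phi_i(t_i)$, where the functions $\phi_i\colon\R/2\pi\Z\to\R$ are analytic and not all constant. For every continuous function $F$ on $\T$,
\[
\lim_{M\to\infty}\frac1M\sum_{j=1}^MF(j\omega)\,e^{\ii j\phi(j\omega)}=0.
\]
\end{lem}

\begin{lem}\label{lem:equid}
Let $\mu$ be any probability measure on $X$ with $A_c\mu\ll\nu$. For every $g\in P$, the measures $\frac1M\sum_{j=1}^M(g_j)_*\mu$ converge weakly to $A_cg_*A_c\mu$.
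\end{lem}
\begin{proof}
Let $X_0$ be the set of $x$ such that $\omega=\theta_c(x)$ is Diophantine and $\theta_{g^{-1}c}$ is non-constant on the $\Phi_c$-orbit of each $x_i$. This set is $\Phi_c$-invariant. It has full $\nu$-measure by Fact~\ref{fact:toric} and Lemma~\ref{lem:cross}. Hence $\mu(X_0)=A_c\mu(X_0)=1$.

Let $x\in X_0$ and let $f$ have weight $m$. By~\eqref{eq:twist},
\[
f(g_jx)=F(j\omega)\,e^{\ii j\phi(j\omega)},\qquad F(t)=f(g\Phi_c^tx),\quad \phi(t)=-\sum_im_i\,\theta_{g^{-1}c}(\Phi_c^{t_i}x_i).
\]
If $m\neq 0$, the averages of $f(g_jx)$ tend to zero by Lemma~\ref{lem:sums}. If $m=0$, they tend to $\int_\T F$ by Weyl's theorem. In both cases the limit is the integral of $f$ against $A_cg_*A_c\delta_x$. We conclude by integrating in $x$, using dominated convergence.
\end{proof}

\subsection{Conclusion}
If $A_c\mu\ll\nu$, then Lemma~\ref{lem:equid} gives
\[
\sigma_M=\frac1M\sum_{j=1}^M\sum_{g\in P}(g_j)_*\mu\;\longrightarrow\;\sigma=\sum_{g\in P}A_cg_*A_c\mu,\qquad\text{and}\qquad\sigma\ll\nu.
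\]
If $\mu$ is $H$-invariant, then $\mu\leq\sigma_M$ by~\eqref{eq:colouring}. Thus $\mu\leq\sigma\ll\nu$, and $\mu=\nu$ by ergodicity. This proves Proposition~\ref{prop:untwist}(2).

Now let $K$ be as in Proposition~\ref{prop:untwist}(3), and let $\nu'$ be the normalized restriction of $\nu$ to $\T_cK$. The map $K\to(\T_cK)/\T$ is a continuous surjection of compact metrizable spaces. The image of $\nu'$ in the quotient therefore lifts to a probability measure $\mu$ on $K$, and $A_c\mu=\nu'$. By~\eqref{eq:colouring}, $\sigma_M(K)\geq 1$. As $K$ is closed, $\sigma(K)\geq 1$, and so $\nu(K)>0$. By ergodicity $K$ has full measure, hence $K=X$. This completes the proof of Proposition~\ref{prop:untwist}.

\section{Invariant algebraic sets}\label{sec:zariski}
\subsection{Overview}
The main result of this section is the following.

\begin{prop}\label{prop:zariski}
If $H\subset\Gamma$ is confined and $x\in X$ is generic, then $Hx$ is Zariski dense.
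\end{prop}

In Section~\ref{sec:reduction}, we use Proposition~\ref{prop:untwist} to reduce it to a statement about Dehn twists.

\begin{prop}\label{prop:twists}
Let $Z\subset X$ be an irreducible Zariski closed set that is invariant under a positive power of each Dehn twist. Then one of the following holds: $Z=X$; some coordinate $x_i$ is constant on $Z$; or $x_l=\psi(x_i)$ on $Z$, for some $i\neq l$ and some symmetry $\psi$.
\end{prop}

Its proof (Section~\ref{sec:many}) relies on a lemma about one factor and a lemma about two factors.

\subsection{One factor}
\begin{lem}\label{lem:one}
Let $K\subset X_\alpha$ be compact and connected, with more than one point. Suppose that for every curve $c$, either $\theta_c$ is constant on $K$ or $K$ is $\Phi_c$-invariant. Then $K=X_\alpha$.
\end{lem}
\begin{proof}
Call $c$ \emph{active} if $\theta_c$ is not constant on $K$. For $y\in K$, let $E_1(y)$ be the span of the $\xi_c(y)$ for active $c$, and let $E_0(y)$ be the span of the others. The flow of an active curve preserves $K$, on which inactive angles are constant. So $E_0(y)$ and $E_1(y)$ are symplectically orthogonal. Since they span $T_yX_\alpha$, they intersect trivially. Consequently, if one of them contains a Lagrangian subspace, then the other is zero.

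Let $c$ be active, and let $y$ be a minimum or a maximum of $\theta_c|_K$. Then $d\theta_c$ vanishes on $E_1(y)$ by invariance of $K$, and on $E_0(y)$ by orthogonality. So $y$ is a critical point of $\theta_c$. It follows that $\theta_c$ attains on $K$ both its global minimum and its global maximum.

Some curve is active because angles separate points. By connectedness, its angle takes a non-extremal value at some $y\in K$, so $E_1(y)\neq 0$. Choose $b_1,\ldots,b_d$ for which $y$ is regular (Fact~\ref{fact:regular}). The Lagrangian subspace spanned by the $\xi_{b_i}(y)$ is not contained in $E_0(y)$, so some $b_i$ is active. In the coordinates of Fact~\ref{fact:toric}, $K$ then contains a point with $z_0=\cdots=z_{i-1}=0$ and a point with $z_i=\cdots=z_d=0$. Each $\theta_{b_l}$ is extremal at one of these two points, and it is not extremal at $y$. Hence all the $b_l$ are active, $E_0(y)=0$, and $E_1(y)=T_yX_\alpha$.

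Thus $K$ contains a neighborhood of $y$. Then every curve is active, and $K=X_\alpha$ by Fact~\ref{fact:traces}.
\end{proof}

\subsection{Two factors}
\begin{lem}\label{lem:two}
Let $\psi\colon X_\alpha\to X_{\alpha'}$ be a bijection. Suppose that for every curve $c$ there are real numbers $r_c\neq 0$ and $s_c$ such that
\[
\theta_c\circ\psi=r_c\theta_c+s_c\qquad\text{and}\qquad\psi\circ\Phi_c^t=\Phi_c^{r_ct}\circ\psi\quad(t\in\R).
\]
Then $\psi$ is a symmetry.
\end{lem}
\begin{proof}
Comparing minimal periods gives $r_c=\pm1$. Suppose that $\sin(s_c/2)\neq 0$. By Lemma~\ref{lem:cross}, $\theta_c$ is non-constant along some orbit of a twist flow. Along this orbit, $u_c$ and $u_c\circ\psi$ are trigonometric polynomials, by Fact~\ref{fact:algebraic}(1). So is $\sin(\theta_c/2)$, by the addition formula. Then $e^{\ii\theta_c/2}$ and its inverse are both trigonometric polynomials, so $e^{\ii\theta_c/2}$ is a monomial. It is constant because $0<\theta_c/2<\pi$, a contradiction. We conclude that $s_c\in2\pi\Z$. Thus $\theta_c\circ\psi$ is $\theta_c$ or $2\pi-\theta_c$, and $u_c\circ\psi=r_cu_c$.

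Suppose that $\psi$ preserves all the angles. Comparing their minima gives $\alpha_I=\alpha'_I$ whenever $|I|=2$, so $\alpha=\alpha'$. Then $\psi$ is the identity by Fact~\ref{fact:traces}. It remains to determine the signs $r_c$.

Assume that $n\geq 5$, and complete $c$ to a chained pants decomposition. The maximum of $\theta_{b_1}$ is attained only at $[1:0:\cdots:0]$, while its minimum is attained on an infinite set. Since $\psi$ is a bijection, $r_{b_1}=1$ and $\psi$ matches the points $[1:0:\cdots:0]$ of the two components. The function $\theta_c$ is maximal at both, so $r_c=1$.

Assume now that $n=4$. By~\eqref{eq:twist}, $\psi$ commutes with all Dehn twists, and hence with $\Gamma$. Therefore $r_c$ only depends on the partition of the punctures defined by $c$. This leaves three signs $r_{12},r_{23},r_{13}$. Let $u_{12},u_{23},u_{13},u'_{13}$ be the functions $u_c$ of the curves $p_1p_2$, $p_2p_3$, $p_1p_3$, $p_1p_2p_3p_2^{-1}$. For our lift to $\mathrm{SL}_2\R$, the trace of each of these curves is $+2u_c$. Indeed, at a minimum of $\theta_c$ the two peripheral rotations have the same center. The Fricke identity
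\[
\tr(AB)\tr(BC)+\tr(AC)+\tr(ABCB^{-1})=\tr(A)\tr(C)+\tr(B)\tr(ABC)
\]
now shows that $2u_{12}u_{23}+u_{13}+u'_{13}$ is constant on every DT component. Comparing this relation on $X_\alpha$ and $X_{\alpha'}$, we find that $(r_{12}r_{23}-r_{13})\,u_{12}u_{23}$ is constant. By Lemma~\ref{lem:cross}, $u_{12}u_{23}$ is not constant, so $r_{12}r_{23}=r_{13}$. Either all signs are $+1$, or exactly two are $-1$. In the second case they are the signs of a hyperelliptic involution $\iota$. Then $\iota\circ\psi$ preserves all the angles and is the identity.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:twists}}\label{sec:many}
Let $V\subset Z$ be a submanifold as in Fact~\ref{fact:algebraic}(2). For each curve $c$, let $W_c\subset\R^k$ be the orthogonal complement of the set of $m\in\Z^k$ such that $m\cdot\theta_c$ is constant on $V$. Then $m\cdot\theta_c$ is constant on $V$ for all $m\in W_c^\perp$.

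\begin{claim}\label{claim:K}
There is a compact connected set $K$, with $V\subset K\subset Z$, such that for every curve $c$:
\begin{itemize}
\item $K$ is invariant under $\Phi_c^w$ for all $w\in W_c$, and
\item $m\cdot\theta_c$ is constant on $K$ for all $m\in W_c^\perp$.
\end{itemize}
\end{claim}
\begin{proof}
Suppose that $\tau_c^q$ preserves $Z$. Level sets of non-constant analytic functions on $V$ are nowhere dense. So, for a dense set of $x\in V$, every $m\in\Z^k$ with $qm\cdot\theta_c(x)\in2\pi\Z$ lies in $W_c^\perp$. For such $x$, the closed subgroup of $\T$ generated by $q\theta_c(x)$ contains the image of $W_c$. Hence $\Phi_c^wx\in Z$ for all $w\in W_c$, by~\eqref{eq:twist}. By continuity this holds for all $x\in V$.

As $V$ is open in $Z$, a point $\Phi_{c_r}^{w_r}\cdots\Phi_{c_1}^{w_1}x$, with $x\in V$ and $w_s\in W_{c_s}$, lies in $V$ when the $w_s$ are small. An analytic function on $X$ that vanishes on $V$ thus vanishes at this point for all values of the $w_s$. Let $K$ be the closure of the set of all such points. It has the required properties, since $Z$ and the level sets of $m\cdot\theta_c$ are defined by analytic functions.
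\end{proof}

Let $K_i\subset X_i$ be the projection of $K$. If the linear form $w_i$ vanishes on $W_c$, then $\theta_c$ is constant on $K_i$. Otherwise $K_i$ is $\Phi_c$-invariant. By Lemma~\ref{lem:one}, $K_i$ is a point or $X_i$. If it is a point, then $x_i$ is constant on $V$ and hence on $Z$. We may therefore assume that $K_i=X_i$ for all $i$. Then no $w_i$ vanishes identically on any $W_c$.

Say that two indices $i\neq l$ are \emph{linked along $c$} if $w_i$ and $w_l$ are proportional on $W_c$. Equivalently, $W_c^\perp$ contains a vector with support $\{i,l\}$.

\begin{claim}\label{claim:linked}
Suppose that $c$ and $c'$ cross, that $m\in W_{c'}^\perp$, and that $m_i\neq 0$. Then $i$ is linked along $c$ to an index $l\neq i$ with $m_l\neq 0$.
\end{claim}
\begin{proof}
For $x\in K$, put $\phi_l(t)=\theta_{c'}(\Phi_c^tx_l)$. By Lemma~\ref{lem:cross}, we can choose $x$ so that $\phi_i$ has a non-zero Fourier coefficient of some order $a\neq 0$. By Claim~\ref{claim:K}, the function $\sum_lm_l\phi_l(w_l)$ is constant on $W_c$. Expand each term in its absolutely convergent Fourier series. The non-trivial character $e^{\ii aw_i}$ of $W_c$ occurs in the $i$-th term. By uniqueness of such expansions, it must also occur in a term $l\neq i$. Thus $m_l\neq 0$, and $aw_i$ is a multiple of $w_l$ on $W_c$.
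\end{proof}

If $W_c=\R^k$ for all $c$, then $K=X$ by Fact~\ref{fact:traces}. Otherwise, Claim~\ref{claim:linked} produces two indices $i,l$ that are linked along some curve. Apply the claim again to vectors with support $\{i,l\}$. It shows that being linked passes from a curve to any curve that crosses it. Any two curves are crossed by a third, so $i$ and $l$ are linked along every curve.

Write $w_l=r_cw_i$ on $W_c$, with $r_c\neq 0$. Then $\theta_c(x_l)-r_c\theta_c(x_i)$ is constant on $K$. Since angles separate points, the projection of $K$ to $X_i\times X_l$ is the graph of a bijection $\psi$. By Claim~\ref{claim:K}, $\psi$ satisfies the hypotheses of Lemma~\ref{lem:two}, so it is a symmetry. The Zariski closed condition $x_l=\psi(x_i)$ holds on $V$, and hence on $Z$. \qed

\subsection{Proof of Proposition~\ref{prop:zariski}}\label{sec:reduction}
Suppose that $Hx$ is not Zariski dense. The irreducible components of its Zariski closure are confined, by Lemma~\ref{lem:confined}(1). Among the confined irreducible Zariski closed sets $Z\neq X$ that contain $x$, choose one of maximal dimension. Let $P$ be a confining set for its stabilizer.

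\begin{claim}
The set $Z$ is invariant under a positive power of each Dehn twist.
\end{claim}
\begin{proof}
Let $\tau=\tau_c$, and let $Y$ be the Zariski closure of $\bigcup_{j\in\Z}\tau^jZ$. Choose $q\geq 1$ such that $\tau^q$ preserves each irreducible component of $Y$. Let $\widehat Z$ be the Zariski closure of $\bigcup_{j\in\Z}\tau^{qj}Z$. A component $C$ of $Y$ that contains $Z$ also contains $\widehat Z$. Since $Y=\bigcup_{0\leq a<q}\tau^a\widehat Z$, we have $C\subset\tau^a\widehat Z\subset\tau^aC$ for some $a$. These inclusions are equalities, so $\widehat Z=C$ is irreducible.

Next, $\widehat Z$ is confined. Indeed, fix $h\in\Gamma$. For $g\in P$, let $Z_g$ be the Zariski closure of the union of those sets $h\tau^{qj}Z$ that are preserved by $g$. Then $gZ_g=Z_g$ and $h\widehat Z=\bigcup_{g\in P}Z_g$. By irreducibility, $h\widehat Z$ is one of the $Z_g$.

If $\widehat Z=X$, then $\T_cZ$ is Zariski dense, so it has positive measure by Fact~\ref{fact:algebraic}(3). Proposition~\ref{prop:untwist}(3) then gives $Z=X$, which is false. By maximality, $\widehat Z=Z$.
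\end{proof}

Since $x$ is generic, Proposition~\ref{prop:twists} shows that some coordinate, say the $i$-th, is constant on $Z$. The point $x_i\in X_i$ is therefore confined. Fix a curve $c$, and choose a confining set $P'$ for the stabilizer of $x_i$ as in Lemma~\ref{lem:confined}(2). Every point of $\Gamma x_i$ is fixed by some $g\in P'$, and so lies in $\{u_c=u_{gc}\}$. These finitely many sets are proper by Lemma~\ref{lem:cross}. Hence the Zariski closure of $\Gamma x_i$ is not $X_i$. Its irreducible components are invariant under a finite index subgroup of $\Gamma$, so they are points, by Proposition~\ref{prop:twists} with $k=1$. Thus $\Gamma x_i$ is finite, which contradicts the genericity of $x$. \qed

\section{Proof of Theorem~\ref{thmB}}\label{sec:proof}
\subsection{Overview}
We first treat generic points, and deduce the general case in Section~\ref{sec:end}.

\begin{prop}\label{prop:generic}
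Let $H\subset\Gamma$ be confined.
\begin{enumerate}
\item An $H$-invariant probability measure concentrated on generic points equals $\nu$.
\item Every generic point has a dense $H$-orbit.
\end{enumerate}
\end{prop}

By Fact~\ref{fact:traces}, there are curves $c_1,\ldots,c_r$ whose vector fields span every tangent space of every factor. For each $x\in X$, the analytic map
\[
\Psi_x\colon\T^r\to X,\qquad (t_1,\ldots,t_r)\mapsto\Phi_{c_r}^{t_r}\cdots\Phi_{c_1}^{t_1}(x)
\]
is a submersion at the origin, and hence almost everywhere. So its image has non-empty interior, and it sends the Haar measure to an absolutely continuous measure.

\subsection{Invariant measures}
Call a probability measure \emph{diffuse} if it vanishes on all proper Zariski closed sets. Let $\mu$ be as in Proposition~\ref{prop:generic}(1). The first step is a standard argument, used for instance in~\cite{CDM}.

\begin{claim}\label{claim:diffuse}
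The measure $\mu$ is diffuse.
\end{claim}
\begin{proof}
Otherwise, by Noetherianity, there is a minimal Zariski closed set $Z\neq X$ of positive measure. Its $H$-translates are also minimal and have the same measure. Two distinct translates meet in a null set, so there are finitely many of them. Their union is a proper $H$-invariant Zariski closed set that contains a generic point. This contradicts Proposition~\ref{prop:zariski}.
\end{proof}

\begin{claim}\label{claim:forward}
If $\mu'$ is diffuse and confined, then so is $A_c\mu'$ for every curve $c$.
\end{claim}
\begin{proof}
If $f\in\cR$ and $f(x)\neq 0$, then $f(\Phi_c^tx)\neq 0$ for almost every $t$. Hence $A_c\mu'$ is diffuse.

Now let $f$ be a continuous function of weight $m$. Then
\[
\int f\,d(\tau_c^j)_*\mu'=\int f\,e^{\ii jm\cdot\theta_c}\,d\mu'.
\]
For $m=0$ this equals $\int f\,dA_c\mu'$. For $m\neq 0$ it is a Fourier coefficient of a complex measure on the circle, which has no atoms by Fact~\ref{fact:algebraic}(4). By Wiener's lemma, it tends to zero along a set of $j$ of density one. Apply this to countably many $f$ that span a dense subspace of $C(X)$. We find that a subsequence of $(\tau_c^j)_*\mu'$ converges to $A_c\mu'$, which is therefore confined by Lemma~\ref{lem:confined}(3).
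\end{proof}

Set $\mu_0=\mu$ and $\mu_s=A_{c_s}\mu_{s-1}$ for $1\leq s\leq r$. All these measures are confined. Moreover $\mu_r\ll\nu$, because $\mu_r$ is an average of images of the Haar measure under the maps $\Psi_x$. Proposition~\ref{prop:untwist}(2), applied to the stabilizer of $\mu_{r-1}$, gives $\mu_{r-1}=\nu$. Repeating this gives $\mu_{r-2}=\nu$, and finally $\mu=\nu$. This proves Proposition~\ref{prop:generic}(1).

\begin{rmk}\label{rem:BM}
In~\cite[Section~5.3]{BM}, the points of the moment polytope whose coordinates are rationally dependent with $\pi$ are treated as a countable set. For $n\geq 5$ they form a countable union of hyperplanes. Claim~\ref{claim:diffuse} and Fact~\ref{fact:algebraic}(4) show that these hyperplanes are negligible, as that argument requires.
\end{rmk}

\subsection{Orbit closures}
A Zariski dense closed set may be countable, and so carry no diffuse measure. We use a substitute. A point $y$ is \emph{thick} for a closed set $K$ if $K\cap U$ is Zariski dense for every neighborhood $U$ of $y$. Let $K^*\subset K$ be the set of thick points. If $K$ is Zariski dense, then $K^*\neq\emptyset$, because $X$ is compact and irreducible.

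\begin{lem}\label{lem:thick}
Let $K\subset X$ be closed and non-empty, and let $c$ be a curve. Some sequence of sets $\tau_c^{j}K$ has a Hausdorff limit $L$ with $\T_cK^*\subset L^*$.
\end{lem}
\begin{proof}
Let $D$ be a countable dense subset of $K$. Let $G\subset\R/2\pi\Z$ be the countable group generated by the coordinates of the $\theta_c(x)$, $x\in D$, with the discrete topology. Its dual $\widehat G=\operatorname{Hom}(G,\R/2\pi\Z)$ is compact and metrizable. The multiplications by integers separate the points of $G$, so they are dense in $\widehat G$. For $\chi\in\widehat G$ and $x\in D$, put
\[
\chi\cdot x=\Phi_c^{\chi(\theta_c(x))}(x),
\]
where $\chi$ is applied to each coordinate. This is continuous in $\chi$, and it equals $\tau_c^jx$ when $\chi$ is multiplication by $j$. Thus, for every $\chi$, some Hausdorff limit of sets $\tau_c^jK$ contains $\chi\cdot D$.

Fix a linear basis $f_1,f_2,\ldots$ of $\cR$. For $\mathbf x=(x^1,\ldots,x^N)\in X^N$, put $\Delta(\mathbf x)=\det\big(f_a(x^l)\big)_{a,l\leq N}$. We apply the notation of Section~\ref{sec:products} to the product $X^N$, whose torus is $\T^N$. The set $\{\Delta=0\}$ is a proper Zariski closed subset of $X^N$.

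\begin{claim}\label{claim:baire}
Let $U$ be an open set that meets $\T_cK^*$, and let $N\geq 1$. The set of $\chi$ for which some $\mathbf x\in D^N$ satisfies $\chi\cdot\mathbf x\in U^N$ and $\Delta(\chi\cdot\mathbf x)\neq 0$ is open and dense in $\widehat G$.
\end{claim}
\begin{proof}
The set is clearly open. Let $\Omega\subset\widehat G$ be open and non-empty. Choose an open set $U_0$ that meets $K^*$, and a non-empty open set $B\subset\T$, such that $\Phi_c^t(U_0)\subset U$ for $t\in B$.

By Fact~\ref{fact:algebraic}(1), the functions $t\mapsto\Delta(\Phi_c^t\mathbf x)$ all lie in one finite-dimensional space of trigonometric polynomials on $\T^N$. By compactness of its unit sphere, there is $\varepsilon>0$ with the following property: no non-zero element of this space vanishes on the intersection of $B^N$ with an $\varepsilon$-dense subset of $\T^N$. By weak compactness, there is also $R$ such that a probability measure on $\T^N$ charges every ball of radius $\varepsilon$ if its Fourier coefficients of order $0<|m|\leq R$ have modulus less than $1/R$.

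Let $\sigma$ be the normalized restriction of the Haar measure of $\widehat G$ to $\Omega$. For $\mathbf x\in D^N$, the image of $\sigma$ under $\chi\mapsto\chi(\theta_c(\mathbf x))\in\T^N$ has Fourier coefficients $\widehat\sigma(m\cdot\theta_c(\mathbf x))$. Since $\widehat\sigma\in\ell^2(G)$, the set $G_0=\{|\widehat\sigma|\geq 1/R\}$ is finite. The set $D\cap U_0$ is Zariski dense in $X$, so $(D\cap U_0)^N$ is Zariski dense in $X^N$. By Fact~\ref{fact:algebraic}(4), it contains a point $\mathbf x$ with
\[
\Delta(\mathbf x)\neq 0\qquad\text{and}\qquad m\cdot\theta_c(\mathbf x)\notin G_0\quad\text{for }0<|m|\leq R.
\]
The points $\chi(\theta_c(\mathbf x))$, for $\chi\in\Omega$, are then $\varepsilon$-dense in $\T^N$. So one of them lies in $B^N$ and is not a zero of $t\mapsto\Delta(\Phi_c^t\mathbf x)$.
\end{proof}

By Baire's theorem, some $\chi$ satisfies the condition of Claim~\ref{claim:baire} for all $N$ and for all $U$ that meet $\T_cK^*$ and belong to a fixed countable base. For such $U$, no non-zero element of $\cR$ vanishes on $(\chi\cdot D)\cap U$. Any Hausdorff limit $L$ that contains $\chi\cdot D$ therefore satisfies $\T_cK^*\subset L^*$.
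\end{proof}

Let $x$ be generic and let $K_0=\overline{Hx}$. By Proposition~\ref{prop:zariski}, $K_0$ has a thick point $y$. Lemma~\ref{lem:thick} provides closed sets $K_1,\ldots,K_r$ with
\[
K_s\subset\T_{c_s}K_{s-1}\qquad\text{and}\qquad\T_{c_s}K_{s-1}^*\subset K_s^*.
\]
They are all confined by Lemma~\ref{lem:confined}(3). The set $K_r$ contains the image of $\Psi_y$, so it has positive measure. Proposition~\ref{prop:untwist}(3) gives $K_{r-1}=X$, then $K_{r-2}=X$, and finally $K_0=X$. This proves Proposition~\ref{prop:generic}(2).

\subsection{Conclusion}\label{sec:end}
Given $x\in X$, set aside the coordinates with finite $\Gamma$-orbit. Group the others into classes of coordinates that are related by symmetries. Each class lies on a diagonal $D_s$, and $D=\prod_sD_s$ is $\Gamma$-equivariantly identified with a product of DT components. Then $x=(o,y)$, where $o$ has finite $\Gamma$-orbit and $y$ is a generic point of $D$. Let $O=Ho$. The stabilizer $H_o$ has finite index in $H$, so it is confined. By Proposition~\ref{prop:generic}(2), $H_oy$ is dense in $D$. Hence $\overline{Hx}=O\times D$, which proves Theorem~\ref{thmB}(2).

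Let $\mu$ be an $H$-ergodic invariant probability measure. There are finitely many ways to group the coordinates and to choose the diagonals, so by ergodicity one choice works for $\mu$-almost every $x=(o,y)$. The law of $o$ is ergodic and concentrated on finite orbits, so it is the uniform measure on a single orbit $O$. For each $o\in O$, the normalized restriction of $\mu$ to $\{o\}\times D$ is $H_o$-invariant and concentrated on generic points. By Proposition~\ref{prop:generic}(1), it is the product of the Goldman measures. Thus $\mu$ is standard. Conversely, standard measures are invariant, and they are ergodic by Proposition~\ref{prop:untwist}(1) applied to $H_o$ and $D$. This completes the proof of Theorem~\ref{thmB}, and hence of Theorem~\ref{thmA}.

Corollary~\ref{corC} follows from Proposition~\ref{prop:generic}. In the first case, almost every point is generic, because the points with finite orbit have Goldman measure zero. In the second case, every tuple of distinct points is generic, because there are no finite orbits when $n\geq 7$~\cite{BrM}.

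\begin{rmk}\label{rem:sharp}
Let $n\geq 7$, and let $c,c'$ be two curves that fill $S$. By Lemma~\ref{lem:cross}, the map $(\theta_c,\theta_{c'})\colon X_\alpha\to\R^2$ has rank two somewhere. So there are $x\in X_\alpha$ and $q\geq 2$ such that $q\theta_c(x)$ and $q\theta_{c'}(x)$ lie in $2\pi\Z$. The group $\langle\tau_c^q,\tau_{c'}^q\rangle$ contains independent pseudo-Anosov elements by Thurston's construction~\cite[Section~14.1]{FM}. It fixes $x$, although $\Gamma x$ is infinite. So confinement cannot be replaced in Theorem~\ref{thmA} by the existence of such elements.
\end{rmk}

\appendix
\section{Oscillating sums}\label{apx}
\subsection{Van der Corput's estimate}
Sequences of the form $j\phi(j\omega)$ were studied in~\cite{BK, BBK}. We follow the same approach: the sum is cut into arithmetic progressions on which the following estimate applies.

\begin{fact}[{\cite[Theorems~5.9, 5.11 and~5.13]{Ti}}]\label{fact:vdc}
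Let $r\geq 2$ and $L\geq 1$ be integers, and let $\beta=1/(2^r-2)$. If a smooth real function $\psi$ satisfies $0<\Lambda\leq|\psi^{(r)}|\leq h\Lambda$ on $[0,L]$, then
\[
\Big|\frac1L\sum_{s=1}^Le^{\ii\psi(s)}\Big|\leq C(r,h)\big(\Lambda^\beta+(L^2\Lambda)^{-\beta}\big).
\]
\end{fact}

The cited bound has $L^{-2^{2-r}}$ in place of $L^{-2\beta}$, and is at least as strong.

\subsection{Proof of Lemma~\ref{lem:sums}}
By approximation, we may take $F(t)=e^{\ii m\cdot t}$. Adding the constant $m\cdot\omega$ to $\phi$ reduces to $F=1$. After discarding the variables on which $\phi$ does not depend, we may assume that no $\phi_i$ is constant. All derivatives of the periodic functions $\phi_i$ are then non-constant. Hence, for every unit vector $v$ and every $r\geq 1$, the analytic function $\partial_v^r\phi=\sum_iv_i^r\phi_i^{(r)}(t_i)$ is not identically zero.

We now choose parameters depending on $M$. By Dirichlet's theorem and the Diophantine condition, there are an integer $1\leq q\leq M^{1/4}$, a unit vector $v$ and a number $\eta$ such that
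\[
q\omega\equiv\eta v\pmod{2\pi\Z^k},\qquad C^{-1}M^{-1/2}\leq\eta\leq CM^{-1/(4k)},
\]
where $C$ does not depend on $M$. Let $r$ be the least positive integer with $M\eta^r\leq\eta^{1/2}$. For large $M$, we have $2\leq r\leq 4k+1$. Put $\Lambda=M\eta^r$ and $L=\lfloor\eta^{-7/8}\rfloor$. Then $\eta^{3/2}<\Lambda\leq\eta^{1/2}$, and as $M\to\infty$,
\begin{equation}\label{eq:parameters}
\Lambda\to0,\qquad L^2\Lambda\to\infty,\qquad L\eta\to0,\qquad qL\leq q/\eta=o(M).
\end{equation}
It is enough to prove convergence along a sequence of $M$ for which $r$ is constant and $v$ converges to a unit vector $v_\infty$.

For $1\leq j\leq M$, let $\psi_j(s)=(j+qs)\,\phi(j\omega+s\eta v)$. Since $qL=o(M)$, shifting the index of summation gives
\begin{equation}\label{eq:windows}
\frac1M\sum_{j=1}^Me^{\ii j\phi(j\omega)}=\frac1M\sum_{j=1}^M\Big(\frac1L\sum_{s=1}^Le^{\ii\psi_j(s)}\Big)+o(1).
\end{equation}
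By~\eqref{eq:parameters}, uniformly for $j\leq M$ and $s\in[0,L]$,
\begin{align*}
\psi_j^{(r)}(s)&=(j+qs)\,\eta^r\,\partial_v^r\phi(j\omega+s\eta v)+rq\,\eta^{r-1}\,\partial_v^{r-1}\phi(j\omega+s\eta v)\\
&=\Lambda\Big(\frac jM\,\partial_{v_\infty}^r\phi(j\omega)+o(1)\Big).
\end{align*}
Fix $\delta>0$, and call $j$ \emph{good} if $j\geq\delta M$ and $|\partial^r_{v_\infty}\phi(j\omega)|>\delta$. For good $j$ and large $M$, the ratio $|\psi_j^{(r)}|/\Lambda$ lies between $\delta^2/2$ and a constant. By Fact~\ref{fact:vdc} and~\eqref{eq:parameters}, the inner averages in~\eqref{eq:windows} tend to zero uniformly over good $j$.

Since $j\omega$ equidistributes, the proportion of the other indices has upper limit at most $\delta$ plus the Haar measure of $\{|\partial^r_{v_\infty}\phi|\leq\delta\}$. This tends to zero with $\delta$, because the zero set of a non-zero analytic function is negligible. \qed

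\end{document}
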